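# A short proof of the Duwenig–Gillaspy–Norton–Reznikoff–Wright theorem on Cartan subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duwenig, Gillaspy, Norton, Reznikoff and Wright gave conditions on a subgroupoid $S$ of an étale groupoid $G$ under which $C_r^*(S,c)$ is a Cartan subalgebra of $C_r^*(G,c)$. We give a short proof using matrices on $\ell^2(G)$. It needs nothing from the theory of groupoid $C^*$-algebras beyond their definition. It does not use second countability, and it shows that the hypothesis that $S$ is closed is redundant.

## 1. The theorem

Throughout, $G$ is a locally compact Hausdorff étale groupoid with unit space $G^{(0)}$ and range and source maps $r,s$. The function $c\colon G^{(2)}\to\mathbb T$ is a continuous normalised 2-cocycle:
$$c(g,h)\,c(gh,x)=c(g,hx)\,c(h,x),\qquad c(r(g),g)=c(g,s(g))=1 .$$

Write $G(u)$ for the isotropy group at a unit $u$, and $\operatorname{Iso}(G)=\bigcup_u G(u)$. For a subgroupoid $S\subseteq\operatorname{Iso}(G)$, put $S(u)=S\cap G(u)$. We call $S$

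- **$c$-abelian** if $gh=hg$ and $c(g,h)=c(h,g)$ for all $u$ and all $g,h\in S(u)$;
- **normal** if $gtg^{-1}\in S$ for all $g\in G$ and $t\in S(s(g))$;
- **immediately centralizing** if the following holds for all $u$, all $g\in G(u)$ and all $k\ge1$: if every $t\in S(u)$ has a power $t^j$ with $1\le j\le k$ that commutes with $g$, then every $t\in S(u)$ commutes with $g$.

A $C^*$-subalgebra $B\subseteq A$ is **Cartan** [12] if it is maximal abelian, is the range of a faithful conditional expectation, contains an approximate identity for $A$, and is regular. Regular means that $A$ is generated by the normalisers of $B$, the elements $n$ with $nBn^*\cup n^*Bn\subseteq B$.

**Theorem** ([6, Theorem 3.1]). *Let $S$ be maximal among the $c$-abelian subgroupoids of $\operatorname{Iso}(G)$. If $S$ is clopen, normal and immediately centralizing, then $C_r^*(S,c)$ is a Cartan subalgebra of $C_r^*(G,c)$.*

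In [6], $G$ is also assumed second countable.

### Earlier work

Renault [12] treated $S=G^{(0)}$ for topologically principal $G$. Brown, Nagy, Reznikoff, Sims and Williams [3] treated the interior of the isotropy in the untwisted case.

The strongest result we know is due to Duwenig, Williams and Zimmerman [7, Theorem A]. They allow arbitrary twists, drop second countability, and give conditions on an open normal subgroupoid that are necessary as well as sufficient.

Both [6] and [7] import two analytic results. One is the embedding $C_r^*(S,c)\subseteq C_r^*(G,c)$, from [10] or [2]. The other is the realisation of $C_r^*(G,c)$ as a convolution algebra of $C_0$-functions, from [11] or [2].

### What is new

The contribution is the proof, which imports neither result and uses no lemma of [6] or [7]. It rests on two simplifications.

1. **One block decomposition does the analysis.** Split $\ell^2(G)$ along the cosets of $S$. Taking the block-diagonal part of an operator is visibly contractive and faithful. This gives the expectation and the criterion for membership in $C_r^*(S,c)$, and the same blocks give the embedding. In [6] these are three separate arguments (Proposition 3.13, Lemma 3.8 and Remark 3.4).
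2. **The cocycle computations disappear.** Lemma 3.6 of [6] is proved in an appendix by two auxiliary lemmas and four inductions. Here it reduces to the fact that commuting unitaries generate an abelian group. The same unitaries show that $C_r^*(S,c)$ is abelian and control its commutant.

Sections 2 and 3 are the whole proof. The optional Section 4 shows that closedness of $S$ is automatic, which we have not seen recorded. It also recovers the sufficiency half of [7, Theorem A] for cocycles in a few more lines.

The individual tools are classical. Coset decompositions are standard for subgroups [4, §2.5] and subgroupoids [10], and expectations for clopen subgroupoids also appear in [3, 8]. Reading symmetry of $c$ as commutativity of lifts is the viewpoint of [7]. Counting conjugates goes back to Dixmier [5] and, with cocycles, to Kleppner [9] (see also [1]); it is used in both [6] and [7]. Step 3 below is the usual regularity argument.

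## 2. Matrices

The space $C_c(G)$ is a $*$-algebra under
$$(ff')(x)=\sum_{gh=x}f(g)f'(h)c(g,h),\qquad f^*(g)=\overline{f(g^{-1})c(g,g^{-1})}.$$
The direct sum of its regular representations acts on $\ell^2(G)=\bigoplus_u\ell^2(s^{-1}(u))$. On the standard basis $(\delta_x)_{x\in G}$, an element $a\in C_c(G)$ acts by
$$a\,\delta_x=\sum_{g:\ s(g)=r(x)}a(g)\,c(g,x)\,\delta_{gx}. \tag{1}$$
By definition, $A=C_r^*(G,c)$ is the norm closure of these operators.

For any $a\in A$, put $a(g)=\langle a\delta_{s(g)},\delta_g\rangle$. This agrees with the old notation on $C_c(G)$. Matrix entries are norm continuous, so **(1) holds for every $a\in A$.**

Let $H^u=\ell^2(r^{-1}(u))$, so that also $\ell^2(G)=\bigoplus_uH^u$. For $g\in G(u)$, define a unitary $L_g$ on $H^u$ by $L_g\delta_x=c(g,x)\delta_{gx}$. Then $L_u=1$ and $L_g\delta_u=\delta_g$, and the cocycle identity says that
$$L_gL_h=c(g,h)L_{gh}\qquad(g,h\in G(u)). \tag{2}$$
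In particular $L_gL_h\delta_u=c(g,h)\delta_{gh}$, and so
$$L_gL_h=L_hL_g\iff gh=hg\ \text{ and }\ c(g,h)=c(h,g). \tag{3}$$

**Lemma.** *Let $T$ be a $c$-abelian subgroup of $G(u)$. Suppose that $g\in G(u)$ satisfies $gt=tg$ and $c(g,t)=c(t,g)$ for all $t\in T$. Then the group $\langle T,g\rangle$ is $c$-abelian.*

*Proof.* By (3), the unitaries $L_g$ and $L_t$ $(t\in T)$ commute pairwise, so they generate an abelian group. By (2), this group contains a scalar multiple of $L_h$ for every $h\in\langle T,g\rangle$. Hence these $L_h$ commute, and (3) gives the claim. ∎

## 3. Proof of the theorem

Since $S\cup G^{(0)}$ is $c$-abelian, maximality gives $G^{(0)}\subseteq S$. Both sets are open, so extension by zero gives $C_c(G^{(0)})\subseteq C_c(S)\subseteq C_c(G)$. Let $B$ be the closure of $C_c(S)$ in $A$.

By (1), each $b\in C_c(S)$ preserves each $H^u$ and acts there as the finite sum
$$b|_{H^u}=\sum_{t\in S(u)}b(t)L_t. \tag{4}$$
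So $B$ is abelian, by (3). As a special case of (4), each $\varphi\in C_c(G^{(0)})$ is diagonal: $\varphi\,\delta_x=\varphi(r(x))\delta_x$.

### Step 1. The embedding and the expectation

The cosets $Sx=\{tx:t\in S(r(x))\}$ partition $G$. By (4), every $b\in C_c(S)$ is block diagonal for this partition.

Given $x\in G$, put $u=r(x)$. By (2), the unitary
$$\ell^2(S(u))\to\ell^2(Sx),\qquad \delta_t\mapsto L_t\delta_x,$$
intertwines the actions of each $L_{t'}$, $t'\in S(u)$. So the block of $b$ at $Sx$ is unitarily equivalent to the image of $b$ in the regular representation of $S$ at $u$. Every unit $u$ occurs. Thus $\|b\|$ is the norm of $b$ in $C_r^*(S,c)$, and $B=C_r^*(S,c)$.

For a coset $C$, let $P_C$ be the projection onto $\ell^2(C)$. Let
$$E(a)=\bigoplus_C P_C\,a\,P_C$$
be the block-diagonal part of $a\in A$. Then $E$ is a completely positive contraction, and it is $B$-bilinear because $B$ commutes with each $P_C$. It is faithful because
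$$\langle E(a^*a)\delta_x,\delta_x\rangle=\|a\delta_x\|^2\qquad(x\in G).$$

Since $gx\in Sx$ exactly when $g\in S$, applying $E$ deletes from (1) the terms with $g\notin S$. For $f\in C_c(G)$, therefore, $E(f)=f|_S$, which lies in $C_c(S)$ because $S$ is closed. By continuity, $E$ maps $A$ into $B$ and fixes $B$. So $E$ is a faithful conditional expectation onto $B$. Moreover, for $a\in A$,
$$a(g)=0\ \text{ for all } g\notin S\quad\Longrightarrow\quad a=E(a)\in B. \tag{5}$$

### Step 2. $B$ is maximal abelian

Let $a\in A$ commute with $B$. For $\varphi\in C_c(G^{(0)})$, the equation $\varphi a=a\varphi$ gives $\varphi(r(g))a(g)=a(g)\varphi(s(g))$. Hence $a$ vanishes off $\operatorname{Iso}(G)$, and so $a\delta_u\in H^u$ for every unit $u$.

Given $t\in S(u)$, choose $b\in C_c(S)$ supported in a bisection with $b(t)=1$. By (4), $b$ acts on $H^u$ as $L_t$. Therefore
$$a\delta_t=ab\,\delta_u=ba\,\delta_u=L_t\,a\delta_u .$$
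Comparing the coefficients of $\delta_{gt}$ gives
$$a(g)\,c(g,t)=a(t^{-1}gt)\,c(t,t^{-1}gt)\qquad(g\in G(u),\ t\in S(u)). \tag{6}$$

Now let $g\in G(u)$ satisfy $a(g)\neq0$. By (6), the coefficients of $a$ have the same nonzero modulus at all points of $\{t^{-1}gt:t\in S(u)\}$. Since
$$\sum_{h\in G(u)}|a(h)|^2=\|a\delta_u\|^2<\infty,$$
this set is finite, say of size $k$. For each $t\in S(u)$, two of the elements $t^{-j}gt^j$ with $0\le j\le k$ must coincide. So $g$ commutes with some $t^j$ with $1\le j\le k$.

As $S$ is immediately centralizing, $g$ commutes with every $t\in S(u)$. Then (6) reduces to $c(g,t)=c(t,g)$. By the Lemma, the subgroupoid $S\cup\langle S(u),g\rangle$ is $c$-abelian, so $g\in S$ by maximality.

Thus $a$ vanishes off $S$, and $a\in B$ by (5).

### Step 3. Regularity and the approximate identity

Let $n\in C_c(G)$ be supported in an open bisection $U$, and let $b\in C_c(S)$. The function $nbn^*$ can be nonzero only at products $gth^{-1}$ with $g,h\in U$ and $t\in S$. In such a product $s(g)=r(t)=s(t)=s(h)$. So $g=h$, and the product lies in $S$ by normality. Hence $nbn^*\in B$ by (5).

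The same argument applies to $n^*$, which is supported in $U^{-1}$. By continuity, $n$ normalises $B$. Such functions $n$ span $C_c(G)$, by a partition of unity, so $B$ is regular.

Finally, for each compact $K\subseteq G^{(0)}$, choose $\varphi_K\in C_c(G^{(0)})$ with $0\le\varphi_K\le1$ and $\varphi_K=1$ on $K$. These are positive contractions in $B$. For $f\in C_c(G)$ we have $\varphi_Kf=f=f\varphi_K$ once $K$ contains $r(\operatorname{supp}f)\cup s(\operatorname{supp}f)$. So $(\varphi_K)$ is an approximate identity for $A$.

This proves the theorem. ∎

## 4. Complements

Nothing in this section is needed above. For an open $c$-abelian subgroupoid $S$ with $G^{(0)}\subseteq S\subseteq\operatorname{Iso}(G)$, put
$$Z=\{g\in\operatorname{Iso}(G): gt=tg\text{ and }c(g,t)=c(t,g)\text{ for all }t\in S(s(g))\}.$$

**Proposition 1.** *The set $Z$ is closed in $G$. Consequently, "clopen" may be replaced by "open" in the theorem.*

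*Proof.* Let $g_i\to g$ be a convergent net with $g_i\in Z$. Then $g\in\operatorname{Iso}(G)$. Let $t\in S(s(g))$. Since $s|_S$ is a local homeomorphism, for large $i$ there are $t_i\in S(s(g_i))$ with $t_i\to t$. Passing to the limit in $g_it_i=t_ig_i$ and $c(g_i,t_i)=c(t_i,g_i)$ shows that $g\in Z$.

If $S$ is maximal among all $c$-abelian subgroupoids, the Lemma gives $S=Z$, so $S$ is closed. ∎

Let $F$ be the set of $g\in\operatorname{Iso}(G)$ that have finitely many $S(s(g))$-conjugates and satisfy $c(g,t)=c(t,g)$ whenever $t\in S(s(g))$ commutes with $g$. The next result is the sufficient condition of [7, Theorem A], written for cocycles.

**Proposition 2.** *Let $S$ be maximal among the open $c$-abelian subgroupoids of $\operatorname{Iso}(G)$. If $S$ is closed and normal, and $F\setminus Z$ has empty interior in $G$, then $C_r^*(S,c)$ is Cartan in $C_r^*(G,c)$.*

*Proof.* Only the end of Step 2 changes. Let $a\in A$ commute with $B$, and put $U=\{g\notin S:a(g)\ne0\}$. The function $g\mapsto a(g)$ is a uniform limit of functions in $C_c(G)$, so $U$ is open. By (6) and square-summability, $U\subseteq F$. By Proposition 1, $U\setminus Z$ is an open subset of $F\setminus Z$, so $U\subseteq Z$.

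Suppose that $U$ is nonempty, and take a nonempty open bisection $V\subseteq U$. The subgroupoid generated by $S$ and $V$ is open, since products and inverses of open sets in an étale groupoid are open. It is $c$-abelian by the Lemma, since $V\subseteq Z$ meets each isotropy group at most once. This contradicts maximality. So $U$ is empty, and $a\in B$ by (5). ∎
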